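\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thmm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand\cE{{\mathcal E}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cT{{\mathcal T}}
\newcommand\cV{{\mathcal V}}
\newcommand\bE{{\mathbb E}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
\newcommand\ba{{\boldsymbol a}}
\newcommand\bbeta{{\boldsymbol\beta}}
\newcommand\ve{\varepsilon}
\newcommand\WF{\operatorname{WF}}

\begin{document}

\title[Energy diffusion for weakly coupled geodesic flows]{A short proof of the energy diffusion limit for weakly coupled geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolgopyat and Liverani proved that the energies of weakly coupled geodesic flows in negative curvature converge, after a rescaling of time, to a degenerate diffusion. We give a direct proof that uses no averaging theorem. It combines the exponential mixing of a single unperturbed flow with Duhamel's formula and one Lasota--Yorke inequality. It also covers surfaces, a case they left open.
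\end{abstract}

\maketitle

\section{Introduction}

How a law of heat conduction arises from Hamilton's equations is still not understood \cite{BLR}. One way to divide the problem is to couple the particles weakly and derive a closed stochastic equation for their energies, leaving the hydrodynamic limit of that equation to a second stage. The first stage was carried out by Liverani and Olla \cite{LO} for oscillators with an energy preserving noise. Dolgopyat and Liverani \cite{DL} carried it out for a Hamiltonian system made of geodesic flows in negative curvature.

In the latter model the slow variables act back on the fast ones, so homogenization results for skew products, such as \cite{KM}, do not apply. The proof in \cite{DL} rests on Dolgopyat's averaging theorem for partially hyperbolic systems \cite[Theorem 7]{Do2}, which is based on standard pairs (see \cite{DSL} for an introduction and \cite{CLO} for a recent application). It also requires a modified Hamiltonian, an identification of the drift through reversibility, asymptotic expansions of the variance, and a downcrossing argument at low energies. We know of no other proof.

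Here we prove the theorem directly. The averaging theorem is replaced by the following observation. The law of the perturbed system stays smooth in the unstable directions, while an observable evolved by the unperturbed flow stays smooth in the stable and central ones. So at each frequency one of the two is smooth. With mixing, this makes the integral in Duhamel's formula converge exponentially, and the limit generator appears at once in divergence form. The properties of the coefficients then follow from the parity and positivity of one correlation function. Besides textbook material, we quote only two facts about a single geodesic flow, and both are used in \cite{DL} too.

Several ideas are borrowed. Cutting off low energies, reducing the variance to a function of one variable, and controlling the logarithm of the energy of clusters by induction all come from \cite{DL}. The use of the martingale problem follows \cite{Do2}, and our regular measures play the role of standard pairs. Lemma \ref{lem:LY} is a form of the cone estimates of Baladi--Tsujii \cite{BT} and Faure--Roy--Sj\"ostrand \cite{FRS}, and of the radial source estimates of Melrose and Vasy as used in \cite{DZ}. Anisotropic norms were applied to perturbations of hyperbolic systems in \cite{GL}, and the integral defining the generator is a linear response formula of Ruelle's type \cite{Ru}.

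Section \ref{sec:model} states the theorem and deduces it from the later results, and Section \ref{sec:heu} explains the idea. Section \ref{sec:mod} introduces a cutoff. Section \ref{sec:reg} proves the main estimate, which Section \ref{sec:limit} uses to pass to the limit. Section \ref{sec:var} computes the coefficients, and Section \ref{sec:zero} shows that the cutoff can be removed. The appendix states the results we quote.

\section{The model and the result}\label{sec:model}

Let $M$ be a compact connected $C^\infty$ Riemannian manifold without boundary, of dimension $d\ge2$ and negative curvature. Let $g^t$ be the geodesic flow on $T^1M$, and let $m$ denote the normalized Liouville measure on $T^1M$ or on any of its powers. Let $\Lambda$ be a finite region of a lattice, or any finite simple graph, and write $x\sim y$ for neighbors. Given a symmetric $V\in C^\infty(M^2,\bR)$, consider on $(T^*M)^\Lambda$ the Hamiltonian
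\[
H_\ve=\sum_{x\in\Lambda}e_x+\ve\cV,\qquad e_x=\tfrac12|p_x|^2,\qquad \cV=\sum_{\{x,y\}}V(q_x,q_y),
\]
where the last sum runs over the edges. When $e_x>0$, particle $x$ is described by $e_x$ and by its position and direction $\xi_x=(q_x,v_x)\in T^1M$. At time zero we fix $e=E\in(0,\infty)^\Lambda$ and distribute $\xi$ according to $\rho\,dm$, where $\rho\in L^1$ is a probability density. We write $\partial_x=\partial_{e_x}$ and decompose
\[
V(q,q')=V_1(q)+V_1(q')+W(q,q'),
\]
where $W$ is symmetric and has zero mean in each variable.

\begin{thmm}\label{thm:main}
For every $T>0$, the process $e(\ve^{-2}t)$ converges in law in $C^0([0,T],\bR_+^\Lambda)$, as $\ve\to0$, to the solution of
\begin{equation}\label{eq:sde}
d\cE_x=\sum_{y\sim x}\ba(\cE_x,\cE_y)\,dt+\sum_{y\sim x}\sqrt2\,\bbeta(\cE_x,\cE_y)\,dB_{xy},\qquad\cE(0)=E.
\end{equation}
Here the $B_{xy}=-B_{yx}$ are standard Brownian motions, independent for distinct edges.

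The function $\bbeta\ge0$ is symmetric and continuous on $[0,\infty)^2$. It satisfies $\bbeta(e,e')^2=ee'G(e,e')$, where $G$ is $C^\infty$ on $[0,\infty)^2\setminus\{0\}$ and $G(e,0)=A(2e)^{-3/2}$. If $W\not\equiv0$, then $G>0$, and in particular $A>0$. The function $\ba$ is antisymmetric, and
\begin{equation}\label{eq:drift}
\ba(e_x,e_y)=(\partial_x-\partial_y)\bbeta^2+\frac{d-2}2\,(e_x^{-1}-e_y^{-1})\,\bbeta^2 .
\end{equation}
Equation \eqref{eq:sde} has a unique solution, and almost surely no energy vanishes in finite time.
\end{thmm}

\begin{rem}
This contains \cite[Theorem 1]{DL}, where $d\ge3$, $\rho\in C^1$, and $G$ is shown to be $C^1$ up to the boundary. There $A>0$ is asserted for every nonconstant $V$, a hypothesis that must be read as $W\not\equiv0$. Indeed, if $W\equiv0$ the particles do not interact, each $e_x+\ve\deg(x)V_1(q_x)$ is conserved, and the limit is constant. The theorem then holds with $G\equiv0$.
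\end{rem}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
The coefficients are described in Lemmata \ref{lem:var} and \ref{lem:pos} and in \eqref{eq:gen}. Existence, uniqueness and the unreachability of zero are Lemma \ref{lem:zero}. It remains to prove convergence.

Changing $\rho$ changes the law $\bP_\ve$ of $e(\ve^{-2}t)$, in total variation, by at most the $L^1$ distance of the densities. So we may assume that $\rho$ is smooth. Let $\bP$ be the law of \eqref{eq:sde}, and let $\Omega_\delta$ be the open set of paths that stay in $O_\delta=(\delta,\delta^{-1})^\Lambda$ during $[0,T]$. Section \ref{sec:mod} defines a modified process whose law $\bP_{\ve,\delta}$ agrees with $\bP_\ve$ on $\Omega_\delta$. By Proposition \ref{prop:conv}, $\bP_{\ve,\delta}$ converges to a law that agrees with $\bP$ on $\Omega_\delta$. Hence, for every open set of paths $\mathcal U$,
\[
\liminf_{\ve\to0}\bP_\ve(\mathcal U)\ge\liminf_{\ve\to0}\bP_{\ve,\delta}(\mathcal U\cap\Omega_\delta)\ge\bP(\mathcal U\cap\Omega_\delta).
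\]
By Lemma \ref{lem:zero}, the right side tends to $\bP(\mathcal U)$ as $\delta\to0$. Thus $\bP_\ve\Rightarrow\bP$.
\end{proof}

\section{Heuristic}\label{sec:heu}

This section is only motivation. Write the Hamiltonian vector field as $X_0+\ve X_1$. Let $U^t$ be composition with the unperturbed flow, and let $\mu_t$ be the law of the perturbed system at time $t$. For a function $f$ of the energies, $\frac d{dt}\mu_t(f)=\ve\mu_t(X_1f)$, and Duhamel's formula gives
\[
\mu_t(X_1f)=\mu_0(U^tX_1f)+\ve\int_0^t\mu_{t-s}(X_1U^sX_1f)\,ds .
\]
The first term should decay by mixing. For fixed $s$, the function $X_1U^sX_1f$ should be replaceable by its average over $\xi$. This suggests that the generator at times of order $\ve^{-2}$ is $f\mapsto\int_0^\infty ds\int X_1U^sX_1f\,dm$.

The obstacle is that $X_1U^sX_1f$ grows exponentially with $s$. We must show that its integral against $\mu_{t-s}$ nevertheless decays, uniformly in $t$ and $\ve$. This is Proposition \ref{prop:key}.

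\section{A modified dynamics}\label{sec:mod}

Let $L_x$ be the generator of $g^t$ acting on $\xi_x$, and let $\omega_x=\sqrt{2e_x}$. Where all energies are positive, the vector field of $H_\ve$ is $X_0+\ve X_1$. Here $X_0=\sum_x\omega_xL_x$, and $X_1$ is the Hamiltonian vector field of $\cV$. The field $X_1$ preserves the symplectic volume, which is a multiple of $h\,de\,dm$, and it produces the currents $j_x$:
\[
h=\prod_xe_x^{d/2-1},\qquad j_x:=X_1e_x=-\omega_xL_x\cV .
\]

Fix $\delta>0$ with $E\in O_\delta$. Choose $\chi\in C_c^\infty(O_{\delta/2})$ equal to $1$ near $\overline{O_\delta}$, and set $Y=\chi(e)X_1$. The modified dynamics is the flow $\Phi_\ve^t$ of $X_0+\ve Y$. It coincides with the original one until $e$ leaves $O_\delta$, and its energies never leave the support of $\chi$. We call $\bP_{\ve,\delta}$ the law of its energies in the time scale $\ve^{-2}t$.

To work on a closed manifold, regard $[\delta/2,2/\delta]$ as an arc of a circle $\bT$, and extend $\sqrt{2e}$ to a smooth positive function $\omega$ on $\bT$. Other smooth functions of $e$ are extended arbitrarily. The phase space is now $\cN=(T^1M)^\Lambda\times\bT^\Lambda$. Its volume $dm\,de$ is preserved by $\Phi_0^t$, and we use it to identify measures with distributions. For $F\in C^\infty(\cN)$ put
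\[
U^tF=F\circ\Phi_0^t,\qquad \overline F(e)=\int F(\xi,e)\,dm(\xi),
\]
and call $F$ \emph{centered} if $\overline F=0$. The $j_x$ are centered. We write $\|\cdot\|_k$ for the norm of $H^k(\cN)$, and fix an even $n>\frac12\dim\cN+1$, so that $H^n\subset C^1$. Constants $c,C>0$ may change from line to line and depend on $\delta$, but never on $\ve$ or on time.

\begin{lem}\label{lem:mix}
Let $F$ be centered, $F'$ smooth and $t\ge0$. Then
\begin{equation}\label{eq:mix}
|\overline{F'\,U^tF}|\le Ce^{-ct}|F|_{C^1}|F'|_{C^1},\qquad \|U^tF\|_{-n}\le Ce^{-ct}|F|_{C^1}.
\end{equation}
If $D$ is a product of $k$ of the fields $L_x,\partial_x$, then $DU^tF=\sum_{i=0}^kt^iU^tF_i$, where the $F_i$ are centered and $|F_i|_{C^1}\le C_k|F|_{C^{k+1}}$.
\end{lem}

\begin{proof}
Number the sites and let $\bE_i$ be the average over $\xi_i$. Then $F=\sum_i(1-\bE_i)\bE_{i-1}\cdots\bE_1F$. Apply \eqref{eq:liv} to the $i$th term in the variable $\xi_i$, with the other variables frozen. Since $\min\omega>0$, this gives the first bound, and the second follows by duality. The last claim follows from $L_xU^t=U^tL_x$ and $\partial_xU^t=U^t(\partial_x+t\omega'(e_x)L_x)$.
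\end{proof}

By the lemma, $\overline{j_xU^sj_y}$ and all its derivatives in $e$ decay exponentially in $s$. Hence
\[
\kappa_{xy}(e)=\int_0^\infty\overline{j_x\,U^sj_y}\,ds
\]
is smooth, and on $O_{\delta/2}$ it is given by a formula that does not involve $\delta$.

Since $X_1$ preserves $h\,de\,dm$, we have $\int X_1(\phi F)\,h\,de\,dm=0$ for every test function $\phi(e)$. This says that $\overline{X_1F}=h^{-1}\sum_x\partial_x(h\,\overline{j_xF})$. Take $F=U^sYf=\chi\sum_y\partial_yf\;U^sj_y$, where $f\in C^\infty(\bT^\Lambda)$. We obtain $|\overline{YU^sYf}|\le C_fe^{-cs}$ and
\begin{equation}\label{eq:Ld}
\cL_\delta f:=\int_0^\infty\overline{YU^sYf}\,ds=\frac\chi h\sum_{x,y}\partial_x\big(h\chi\,\kappa_{xy}\,\partial_yf\big).
\end{equation}

\section{Regular measures}\label{sec:reg}

The flow $\Phi_0^t$ preserves the continuous splitting $T\cN=E^u\oplus E^s\oplus E^c$. Here $E^u$ and $E^s$ are the sums of the unstable and stable bundles of the geodesic flows, and $E^c$ is spanned by the fields $L_x,\partial_x$. For a covector $\eta$, let $\eta_u,\eta_s,\eta_c$ be its restrictions to these bundles, and let $\eta^t=\eta\circ D\Phi_0^t$ be its pullback. Fix a smooth Riemannian metric on $\cN$. The Anosov property, and the at most linear growth on $E^c$, give $\lambda>0$ such that
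\begin{equation}\label{eq:hyp}
|\eta^t_u|\ge ce^{\lambda t}|\eta_u|,\qquad |\eta^t_s|+|\eta^t_c|\le C(1+t)|\eta|\qquad(t\ge0).
\end{equation}
The same holds for the reversed flow, with $u$ and $s$ exchanged.

The three open cones $\{\eta_u\ne0\}$, $\{\eta_s\ne0\}$, $\{\eta_c\ne0\}$ cover $T^*\cN\setminus0$. Let $\Psi_u,\Psi_s,\Psi_c$ be the classes of pseudodifferential operators, of any order, whose microsupport lies in the corresponding cone. Each class is closed under transposition and under composition with arbitrary pseudodifferential operators. Facts (P1)--(P3) below are stated in the appendix.

\begin{lem}\label{lem:LY}
For each $P\in\Psi_u$ there are $Q\in\Psi_u$ and $\tau,\ve_0,C>0$ with the following property. Let $w\in H^{-n}$, $\ve\le\ve_0$, $t\ge0$, and put $w_t=(\Phi_\ve^t)_*w$ and $N=\lfloor t/\tau\rfloor$. Then
\[
\|Pw_t\|_0\le C2^{-N}\|Qw\|_0+C\sum_{i=0}^N2^{i-N}\|w_{i\tau}\|_{-n}.
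\]
The same holds with $\Psi_s$ in place of $\Psi_u$ and $w_t=U^tw$.
\end{lem}

\begin{proof}
Let $\cK_b=\{\eta\ne0:|\eta_u|\ge b|\eta|\}$. By \eqref{eq:hyp}, for $\eta\in\cK_b$ and $t\ge0$,
\[
|\eta^t|\ge cb\,e^{\lambda t}|\eta|,\qquad |\eta^t|\le C_0\big(1+b^{-1}(1+t)e^{-\lambda t}\big)|\eta^t_u|,
\]
with $c,C_0$ independent of $b$. By compactness $\WF(P)$ lies in some $\cK_b$. So there is $a<1/(4C_0)$ such that its pullbacks by all $\Phi_0^t$, $t\ge0$, lie in $\cK_{2a}$. Next choose $\tau$ so large that pullback by $\Phi_0^\tau$ sends $\cK_{a/2}$ into $\cK_{2a}$ and multiplies lengths there by at least $9$. Write $\cT_r=(\Phi_\ve^r)_*$. By continuity, for small $\ve$ and all $r\in[0,\tau]$:
\begin{enumerate}
\item[(i)] pullback by $\Phi_\ve^r$ sends $\WF(P)$ into $\cK_a$;
\item[(ii)] pullback by $\Phi_\ve^\tau$ sends $\cK_{a/2}$ into $\cK_a$ and multiplies lengths there by at least $8$;
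\item[(iii)] $\|\cT_r\|_{L^2\to L^2}\le2$.
\end{enumerate}

Let $k\ge1$ bound the order of $P$. Take $Q$ of order $k$ with $\WF(Q)\subset\cK_{a/2}$ and principal symbol $\psi(\eta)|\eta|^k$, where $0\le\psi\le1$ and $\psi=1$ on $\cK_a$. By (P2) and (ii), $\cT_\tau^{-1}Q\cT_\tau$ has microsupport in $\cK_a$, and its principal symbol is at most $|\eta|^k/8$. So (P3) and (iii) give
\[
\|Qw_\tau\|_0\le2\|\cT_\tau^{-1}Q\cT_\tau w\|_0\le\tfrac12\|Qw\|_0+C\|w\|_{-n}.
\]
In the same way, (i) gives $\|Pw_r\|_0\le C\|Qw\|_0+C\|w\|_{-n}$ for $r\in[0,\tau]$. Apply the first inequality $N$ times and then the second.

For the last claim, note that $U^t=(\Phi_0^{-t})_*$ and use the reversed flow.
\end{proof}

Let $\mu$ be a signed measure on $\cN$, possibly depending on $\ve$ and on other parameters. Call it \emph{regular} if, for each $P\in\Psi_u$, the quantity $|\mu|(\cN)+\|P\mu\|_0$ is bounded uniformly in those parameters and in all sufficiently small $\ve$. How small may depend on $P$. Write $\mu_t=(\Phi_\ve^t)_*\mu$.

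\begin{lem}\label{lem:reg}
If $\rho$ is smooth, the initial law $\rho\,m\otimes\delta_E$ is regular. If $\mu$ is regular, then so is $\phi\mu$ for $\phi\in C^\infty(\cN)$, and so is $\mu_t$, with $t\ge0$ as a further parameter.
\end{lem}

\begin{proof}
The wave front set of the initial law is conormal to $\{e=E\}$, hence contained in $\{\eta_u=0\}$, and (P1) applies. The second claim holds because $P\phi\in\Psi_u$. The third follows from Lemma \ref{lem:LY}, since $\|\mu_t\|_{-n}\le C|\mu_t|(\cN)=C|\mu|(\cN)$.
\end{proof}

\begin{prop}\label{prop:key}
There is an integer $r\ge1$ such that, for regular $\mu$, small $\ve$, centered $F$ and $t\ge0$,
\[
|\mu(U^tF)|+|\mu(YU^tF)|\le Ce^{-ct}|F|_{C^r}.
\]
The constant $C$ is uniform in the parameters of $\mu$.
\end{prop}

\begin{proof}
Let $Z$ be the identity or $Y$. By (P1), $Z=P_u+P_s+P_c$ with $P_\bullet\in\Psi_\bullet$. Denoting the transpose by $\top$, we have
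\[
|\mu(ZU^tF)|\le\|P_u^\top\mu\|_n\|U^tF\|_{-n}+\|\mu\|_{-n}\big(\|P_sU^tF\|_n+\|P_cU^tF\|_n\big).
\]
The two norms involving $\mu$ are bounded by regularity. We check that the three norms involving $F$ decay exponentially.

For $\|U^tF\|_{-n}$ this is \eqref{eq:mix}. For $\|P_sU^tF\|_n$, apply Lemma \ref{lem:LY} to $(1-\Delta_\cN)^{n/2}P_s\in\Psi_s$, and bound the terms of the sum by \eqref{eq:mix}. Finally, $\Delta_c=\sum_x(L_x^2+\partial_x^2)$ is elliptic on $\{\eta_c\ne0\}$. By (P3), $P_c=B\Delta_c^{n+1}+R$, with $B$ of order $-2n$ and $R$ smoothing. So, by Lemma \ref{lem:mix},
\[
\|P_cU^tF\|_n\le C\|\Delta_c^{n+1}U^tF\|_{-n}+C\|U^tF\|_{-n}\le C(1+t)^{2n+2}e^{-ct}|F|_{C^{2n+3}}.\qedhere
\]
\end{proof}

\section{Existence of the limit: $\delta>0$}\label{sec:limit}

\begin{lem}\label{lem:av}
Let $\mu$ be regular and $f\in C^\infty(\bT^\Lambda)$. There is $\gamma\in(0,\frac12]$ such that, for small $\ve$ and all $t\ge0$,
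\begin{equation}\label{eq:av}
\mu_t(f)-\mu(f)-\ve^2\int_0^t\mu_s(\cL_\delta f)\,ds=\ve\int_0^t\mu(U^sYf)\,ds+O(\ve^{2+\gamma}t+\ve^2).
\end{equation}
The first term on the right is $O(\ve)$.
\end{lem}

\begin{proof}
Differentiating $\mu_{t-s}(U^sF)$ in $s$ gives Duhamel's formula
\begin{equation}\label{eq:duh}
\mu_t(F)=\mu(U^tF)+\ve\int_0^t\mu_{t-s}(YU^sF)\,ds .
\end{equation}
By Lemma \ref{lem:reg}, Proposition \ref{prop:key} applies uniformly to all the $\mu_{t-s}$. Hence
\begin{equation}\label{eq:equi}
|\mu_t(F)|\le C(e^{-ct}+\ve)|F|_{C^r}\qquad\text{for centered }F .
\end{equation}

The function $Yf$ is centered. Put $F_s=YU^sYf$ and, for $0\le s\le t$,
\[
\theta(s)=|\mu_{t-s}(F_s)-\mu_t(\overline{F_s})|.
\]
We bound $\theta$ in two ways. First, Proposition \ref{prop:key} and the bound preceding \eqref{eq:Ld} give $\theta(s)\le Ce^{-cs}$. Second, $|F_s|_{C^r}\le Ce^{Cs}$, because $\Phi_0^s$ is a smooth flow on a compact manifold. Apply \eqref{eq:equi} to $F_s-\overline{F_s}$ at time $t-s$, and note that the energies move by $O(\ve s)$ in time $s$. This gives $\theta(s)\le Ce^{Cs}(e^{-ct}+\ve)$.

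The geometric mean of the two bounds, with a small weight $\gamma$ on the second, is at most $Ce^{-cs/2}(e^{-ct}+\ve)^\gamma$. Since also $\int_t^\infty|\overline{F_s}|\,ds\le Ce^{-ct}$, formula \eqref{eq:duh} for $F=Yf$ becomes
\[
\mu_t(Yf)=\mu(U^tYf)+\ve\mu_t(\cL_\delta f)+O\big(\ve^{1+\gamma}+\ve e^{-\gamma ct}\big).
\]
Insert this in $\frac d{dt}\mu_t(f)=\ve\mu_t(Yf)$ and integrate. The last claim follows from Proposition \ref{prop:key}.
\end{proof}

\begin{prop}\label{prop:mart}
Let $\rho$ be smooth. As $\ve\to0$ the laws $\bP_{\ve,\delta}$ are tight, and each limit point solves the martingale problem for $\cL_\delta$ started at $E$.
\end{prop}

\begin{proof}
Let $\cE^\ve(t)$ be the energies of the modified dynamics at time $\ve^{-2}t$. Take $t_1\le\dots\le t_k\le s<t$, smooth functions $\phi_i$ of the energies, and put $\Theta=\prod_i\phi_i(\cE^\ve(t_i))$. Let $\mu$ be the law of the system at time $\ve^{-2}s$, weighted by $\Theta$. It arises from the initial law by finitely many pushforwards and multiplications, so it is regular by Lemma \ref{lem:reg}. Then \eqref{eq:av} gives
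\[
\bE\Big[\Theta\cdot\Big(f(\cE^\ve(t))-f(\cE^\ve(s))-\int_s^t\cL_\delta f(\cE^\ve(t'))\,dt'\Big)\Big]=O(\ve^\gamma).
\]
This identifies the limit points.

For tightness, fix $x$ and let $I(t)=\cE^\ve_x(s+t)-\cE^\ve_x(s)$, with $s\ge0$ and $t\in[0,1]$. Let $\nu$ be the law of the system at time $\ve^{-2}s$, which is regular with $s$ as a parameter. For $p\in\{2,4\}$ expand $(e_x-e'_x)^p=\sum_i\phi_i(e')f_i(e)$. Apply \eqref{eq:av} to $\mu=\phi_i\nu$ and $f=f_i$, and sum over $i$. The first terms on the right cancel, because $U^{s'}$ commutes with multiplication by $\phi_i$ and $\sum_i\phi_i(e)\nabla f_i(e)=0$. Moreover, $|\sum_i\phi_i(e')\cL_\delta f_i(e)|\le C|e_x-e'_x|^{p-2}$ by \eqref{eq:Ld}. Therefore
\[
\bE\,I(t)^p\le C\int_0^t\bE\,I(t')^{p-2}\,dt'+C(\ve^\gamma t+\ve^2).
\]
Taking $p=2$ and then $p=4$, we get $\bE\,I(t)^4\le C(t^2+\ve^\gamma t+\ve^2)$. If $t\ge\ve^{3/2}$, this is at most $Ct^{1+2\gamma/3}$. If $t\le\ve^{3/2}$, the same bound holds because $|I(t)|\le Ct/\ve\le Ct^{1/3}$. Kolmogorov's criterion gives tightness.
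\end{proof}

\section{Computing the variance}\label{sec:var}

Everything is expressed through the correlation function
\[
K(s,t)=\int_{(T^1M)^2}W\cdot W\circ(g^s\times g^t)\,dm .
\]
Subscripts on $K$ denote partial derivatives. Each derivative of $K$ is a correlation of $W$ with a smooth function, and $W$ has zero mean in each variable. Applying \eqref{eq:liv} in either variable shows that the derivative is $O(e^{-c\max(|s|,|t|)})$. So $K$ is a Schwartz function. It is symmetric, because $W$ is. It is also \emph{even in each variable}, because the flip $(q,v)\mapsto(q,-v)$ in one factor preserves $m$ and $W$ and conjugates $g^s$ to $g^{-s}$.

\begin{lem}\label{lem:var}
Define
\[
\Gamma(\alpha)=-4\int_0^\infty K_{11}(\alpha s,s)\,ds,\qquad G(e,e')=(2e')^{-3/2}\,\Gamma\big(\sqrt{e/e'}\big),
\]
and $\bbeta^2(e,e')=ee'G(e,e')$. Then
\[
\kappa_{xx}=\sum_{y\sim x}\bbeta^2(e_x,e_y),\qquad\kappa_{xy}=-\bbeta^2(e_x,e_y)\ \text{ if }x\sim y,
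\]
and all other $\kappa_{xy}$ vanish. The function $G$ is symmetric and smooth on $[0,\infty)^2\setminus\{0\}$, with $G(e,0)=\Gamma(0)(2e)^{-3/2}$. The function $\bbeta^2$ is continuous on $[0,\infty)^2$.
\end{lem}

\begin{proof}
Write $j_x=j'_x+\sum_{y\sim x}j_{xy}$, where
\[
j'_x=-\deg(x)\,X_0V_1(q_x),\qquad j_{xy}=-\omega_xL_xW(q_x,q_y).
\]
Each term is attached to a site or to an edge. It depends only on the corresponding $\xi$'s and has zero mean in each of them, and $U^s$ preserves these properties. So terms attached to different sites or edges are uncorrelated. The site terms contribute nothing, since by mixing
\[
\int_0^\infty\overline{X_0V_1\cdot U^sX_0V_1}\,ds=-\overline{V_1\,X_0V_1}=0 .
\]
For an edge, integration by parts gives
\[
\overline{j_{xy}U^sj_{xy}}=-\omega_x^2K_{11}(\omega_xs,\omega_ys),\qquad
\overline{j_{xy}U^sj_{yx}}=-\omega_x\omega_yK_{12}(\omega_xs,\omega_ys).
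\]
The integral of the first expression over $s\ge0$ is $\frac14\omega_x^2\omega_y^{-1}\Gamma(\omega_x/\omega_y)=\bbeta^2(e_x,e_y)$. The sum of the two expressions is $-\omega_x\frac d{ds}K_1(\omega_xs,\omega_ys)$, whose integral is $\omega_xK_1(0,0)=0$. So the second integrates to $-\bbeta^2(e_x,e_y)$. This proves the formulas for $\kappa$. As the second expression is symmetric in $x,y$, so are $\bbeta^2$ and $G$.

Since $K$ is Schwartz and even in its first variable, $\Gamma$ is smooth and even on $\bR$. Hence $\Gamma$ is a smooth function of $\alpha^2\in[0,\infty)$, as one sees by iterating the identity $\Gamma'(\alpha)/\alpha=\int_0^1\Gamma''(\theta\alpha)\,d\theta$. So $G$ is smooth on $[0,\infty)\times(0,\infty)$, with $G(0,e)=\Gamma(0)(2e)^{-3/2}$, and symmetry does the rest. Finally, $\bbeta^2$ is homogeneous of degree $\frac12$, hence continuous at the origin.
\end{proof}

\begin{lem}\label{lem:pos}
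If $W\not\equiv0$, then $\Gamma>0$ everywhere. If $W\equiv0$, then $\Gamma\equiv0$.
\end{lem}

\begin{proof}
The second claim is clear. Being an autocorrelation, $K$ has Fourier transform $\widehat K\ge0$. By parity and Fourier inversion,
\[
\Gamma(\alpha)=\frac1\pi\int_\bR k^2\,\widehat K(k,-\alpha k)\,dk .
\]
Since $\widehat K$ is continuous, it suffices to show that $\widehat K(0,0)=0$ forces $W\equiv0$.

For smooth $F,F'$ on $(T^1M)^2$ with zero mean in each variable, put
\[
\Sigma(F,F')=\iint_{\bR^2}ds\,dt\int F\cdot F'\circ(g^s\times g^t)\,dm .
\]
This form is symmetric, and it is nonnegative for the same reason as $\widehat K$. Suppose that $\Sigma(W,W)=\widehat K(0,0)=0$. By Cauchy--Schwarz, $\Sigma(W,\psi\otimes\psi')=0$ for all smooth $\psi,\psi'$ of zero mean. With $\sigma$ as in \eqref{eq:sigma}, this reads $\sigma(w,\psi)=0$, where $w(q)=\sigma(W(q,\cdot),\psi')$ is a smooth function on $M$ of zero mean. By (G2), $w=0$. This holds for every $\psi'$, so a second use of (G2) gives $W(q,\cdot)=0$ for every $q$.
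\end{proof}

\section{The limit equation: structure and unreachability of zero}\label{sec:zero}

By the last two lemmata, $\bbeta=\sqrt{\bbeta^2}$ is smooth on $(0,\infty)^2$. With $D_{xy}=\partial_x-\partial_y$, formula \eqref{eq:Ld} becomes
\[
\cL_\delta f=\frac\chi h\sum_{\{x,y\}}D_{xy}\big(h\chi\,\bbeta^2D_{xy}f\big).
\]
On $\overline{O_\delta}$ this operator equals
\begin{equation}\label{eq:gen}
\cL=\sum_{\{x,y\}}\big(\bbeta^2D_{xy}^2+\ba\,D_{xy}\big),\qquad\ba:=h^{-1}D_{xy}(h\bbeta^2).
\end{equation}
The function $\ba$ is antisymmetric and is given by \eqref{eq:drift}, so $\cL$ is the generator of \eqref{eq:sde}.

\begin{prop}\label{prop:conv}
Let $\rho$ be smooth. As $\ve\to0$, $\bP_{\ve,\delta}$ converges to the law of a diffusion that coincides with the solution of \eqref{eq:sde} until it leaves $O_\delta$.
\end{prop}

\begin{proof}
The operator $\cL_\delta$ generates a stochastic differential equation with smooth compactly supported coefficients, the noise on each edge being $\sqrt2\,\chi\bbeta\,dB_{xy}$. Its martingale problem therefore has a unique solution \cite{SV}, and Proposition \ref{prop:mart} gives convergence. On $\overline{O_\delta}$ the coefficients are those of \eqref{eq:sde}.
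\end{proof}

\begin{lem}\label{lem:zero}
Equation \eqref{eq:sde} has a unique solution. Almost surely, it stays in a compact subset of $(0,\infty)^\Lambda$ during $[0,T]$.
\end{lem}

\begin{proof}
The coefficients are smooth on $(0,\infty)^\Lambda$. So there is a unique solution up to the time $\zeta=\lim_{\delta\to0}\tau_\delta$, where $\tau_\delta$ is the exit time from $O_\delta$. For $S\subset\Lambda$ put $e_S=\sum_{x\in S}e_x$. By antisymmetry $\cE_\Lambda$ is constant, so the energies are bounded above. We prove, by downward induction on $|S|\ge1$, that
\begin{equation}\label{eq:ind}
\inf_{t<\zeta\wedge T}\cE_S(t)>0\quad\text{almost surely.}
\end{equation}
The case $|S|=1$ gives $\zeta>T$, and hence the lemma. The case $S=\Lambda$ is clear.

Assume \eqref{eq:ind} for all sets $S\cup\{y\}$ with $y\notin S$, and fix $\theta\in(0,1)$. From \eqref{eq:drift},
\[
\ba(e_x,e_y)=\tfrac d2(e_y-e_x)G+e_xe_yD_{xy}G .
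\]
On the compact set $\{0\le e_x\le E_\Lambda,\ \theta\le e_y\le E_\Lambda\}$ the function $G\ge0$ is smooth. So $\ba$ and $\bbeta$ are bounded there and, since $d\ge2$,
\[
\ba\ge e_yG-C_\theta e_x=\bbeta^2/e_x-C_\theta e_x .
\]
Edges inside $S$ do not change $e_S$. Consequently, if $e_y\ge\theta$ for all $y\notin S$,
\begin{equation}\label{eq:log}
\cL(-\log e_S)=\sum_{x\in S,\ y\notin S,\ x\sim y}\Big(\frac{\bbeta^2}{e_S^2}-\frac{\ba}{e_S}\Big)\le C_\theta,
\end{equation}
where we used $e_x\le e_S$.

Choose a smooth $\psi\ge0$ on $(0,\infty)$ with $\psi(r)=-\log r$ for $r\le\theta/2$ and $\psi(r)=0$ for $r\ge\theta$. Let $\sigma_\theta$ be the first time at which $\cE_{S\cup\{y\}}\le2\theta$ for some $y\notin S$. Before $\sigma_\theta$, the inequality $\cE_S\le\theta$ forces $\cE_y\ge\theta$ for all $y\notin S$. Hence $\cL\psi(\cE_S)\le C_\theta$ before $\sigma_\theta$. This follows from \eqref{eq:log} when $\cE_S\le\theta/2$, and from the boundedness of $\ba,\bbeta$ when $\theta/2\le\cE_S\le\theta$. By It\^o's formula and optional stopping, for $r<\theta/2$,
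\[
\bP\big(\cE_S\le r\text{ at some time before }T\wedge\sigma_\theta\wedge\tau_\delta\big)\le\frac{\psi(E_S)+C_\theta T}{\log(1/r)} .
\]
Let $\delta\to0$ and then $r\to0$. We find that the probability that \eqref{eq:ind} fails is at most $\bP(\sigma_\theta<\zeta\wedge T)$. By the induction hypothesis, this tends to $0$ as $\theta\to0$.
\end{proof}

\appendix
\section{Quoted results}

\subsection*{The geodesic flow}
Besides the Anosov property, we use two facts.

\smallskip\noindent{\bf(G1)} (Liverani \cite{Li}; for surfaces, Dolgopyat \cite{Do1}.) There are $c,C>0$ such that, for $\phi,\psi\in C^1(T^1M)$, one of which has zero mean, and for $t\in\bR$,
\begin{equation}\label{eq:liv}
\Big|\int\phi\cdot\psi\circ g^t\,dm\Big|\le Ce^{-c|t|}|\phi|_{C^1}|\psi|_{C^1}.
\end{equation}

\noindent{\bf(G2)} Let $\phi\in C^\infty(M)$ have zero mean, and suppose that
\begin{equation}\label{eq:sigma}
\sigma(\phi,\psi):=\int_\bR dt\int\phi\cdot\psi\circ g^t\,dm
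\end{equation}
vanishes for every $\psi\in C^\infty(T^1M)$ of zero mean. Then $\phi=0$.

Indeed, $\phi$ is then a smooth coboundary \cite[Theorem 1.1]{Gu}, so it integrates to zero over every closed geodesic. A function on $M$ with this property vanishes \cite[Corollary 1.4]{CS}. We use (G2) only in Lemma \ref{lem:pos}.

\subsection*{Pseudodifferential operators}
We use classical operators of integer order on the closed manifold $\cN$; see \cite[Chapter 8 and Section 18.1]{Ho}. An operator $P$ of order $k$ maps $H^l$ to $H^{l-k}$ and has a principal symbol $\sigma_P$. Its microsupport $\WF(P)$ is the smallest closed cone in $T^*\cN\setminus0$ outside which its full symbol decays rapidly.

\smallskip\noindent{\bf(P1)} One has $\WF(PQ)\subset\WF(P)\cap\WF(Q)$ and $\WF(P^\top)=-\WF(P)$. Given a finite cover of $T^*\cN\setminus0$ by open cones, every operator is a sum of operators of the same order, microsupported in these cones. If $\WF(P)$ is disjoint from the wave front set of $w$, then $Pw$ is smooth.

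\smallskip\noindent{\bf(P2)} If $\Phi$ is a diffeomorphism, then $\Phi_*^{-1}P\Phi_*$ is an operator of the same order as $P$. Its principal symbol at $\eta\circ D\Phi$ is $\sigma_P(\eta)$, and its microsupport is the pullback of $\WF(P)$.

\smallskip\noindent{\bf(P3)} Let $Q$ be elliptic on a closed cone $\cK\supset\WF(P)$. Then $P=BQ+R$, where $R$ is smoothing and the order of $B$ is that of $P$ minus that of $Q$. If the two orders are equal and $|\sigma_P|\le\theta|\sigma_Q|$ on $\cK$, with $\theta>0$, then
\[
\|Pw\|_0\le2\theta\|Qw\|_0+C\|w\|_{-n}.
\]

The factorization comes from a microlocal parametrix of $Q$. The inequality holds because $4\theta^2-B^*B$ has positive principal symbol, and so equals $S^*S$ up to a smoothing operator. Both constructions are continuous in the symbol seminorms. Hence, for fixed $Q$, $\cK$ and $\theta$, the constant $C$ is uniform when $P$ ranges over the conjugates of one operator by a compact smooth family of diffeomorphisms, as in Lemma \ref{lem:LY}.

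\end{document}
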